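# Weighted energy decay for the magnetic Klein–Gordon equation: bounded potentials and optimal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $t^{-3/2}$ decay in weighted energy norms for the three-dimensional Klein–Gordon equation with large, merely measurable potentials $A=O(\langle x\rangle^{-\beta_A})$ and $V=O(\langle x\rangle^{-\beta_V})$. We assume $\beta_A>5/4$, $\beta_V>2$, a weight exponent $\sigma>3/2$, and a regular threshold. None of the three numbers $5/4$, $2$, $3/2$ can be lowered. The same statements hold for the magnetic Schrödinger equation.

## 1. Introduction

Let $A:\mathbb R^3\to\mathbb R^3$ and $V:\mathbb R^3\to\mathbb R$ be bounded and measurable. Consider the self-adjoint operator with form domain $H^1$
$$
H=(i\nabla+A)^2+V=-\Delta+W,\qquad Wu=iA\cdot\nabla u+i\operatorname{div}(Au)+Qu,\qquad Q=V+|A|^2 .
$$
Fix $m>0$. Let $P_c=\mathbf 1_{(0,\infty)}(H)$, and let $B=(H+m^2)^{1/2}$ on the range of $P_c$. On this range the flow of $\ddot\psi+(H+m^2)\psi=0$ is
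$$
U(t)P_c=\begin{pmatrix}\cos tB&B^{-1}\sin tB\\-B\sin tB&\cos tB\end{pmatrix}P_c .
$$
Write $\|f\|$ for the $L^2$ norm and $\|f\|_\sigma=\|\langle x\rangle^\sigma f\|$ for the norm of $L^2_\sigma$. Put $H^j_\sigma=\langle x\rangle^{-\sigma}H^j$ and $\mathcal F_\sigma=H^1_\sigma\oplus L^2_\sigma$. We study the estimates
$$
\|U(t)P_c\|_{\mathcal F_\sigma\to\mathcal F_{-\sigma}}\le C\langle t\rangle^{-3/2},\tag{KG}
$$
$$
\|e^{-itH}P_c\|_{L^2_\sigma\to L^2_{-\sigma}}\le C\langle t\rangle^{-3/2}.\tag{S}
$$
We call zero **regular** if $Hu=0$ has no nonzero solution with $\nabla u\in L^2$ and $u\in\bigcap_{s>1/2}L^2_{-s}$. This is the usual absence of a zero eigenvalue or resonance. By Liouville's theorem it holds under the assumptions of [13].

### Previous results

- Komech and Kopylova [13] proved (KG) in the regular case for $\sigma>5/2$. They assume $A\in C^4$, $V\in C^1$ and
$$|V|+|\nabla V|+\sum_{|\alpha|\le4}|\partial^\alpha A|\le C\langle x\rangle^{-\beta},\qquad\beta>3.$$
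They treated (S) in [14], extending Jensen and Kato [11].
- For $A=0$, Kopylova [15] obtained Klein–Gordon decay in stronger norms for continuous $V$, still with $\beta>3$. Also for $A=0$, the dispersive estimates of Goldberg [6] and Beceanu–Goldberg [3] give (S) for $\sigma>3/2$ and $\beta>2$.
- Beceanu and Kwon [4] proved $L^1\to L^\infty$ decay for the magnetic Schrödinger flow, and hence (S) for $\sigma>3/2$. They note that their method also applies to Klein–Gordon. Their hypotheses include four derivatives of $A$, two derivatives of $V$, $\nabla^2A\in L^1$, and $A\in L^{3/2,1}$, which corresponds to decay faster than $|x|^{-2}$.
- For merely bounded $A$ and $V$, Larraín-Hubach, Shapiro and Vodev [16, 17] proved local energy decay for the wave equation, with potentials decaying exponentially or faster than every power.
- Bouclet and Burq [5] obtained the rate $t^{-3/2}$, for $\sigma>3$, on smooth nontrapping long-range metrics without a magnetic term.

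### New results

**Theorem 1.** *Suppose that zero is regular and that*
$$
|A(x)|\le C\langle x\rangle^{-\beta_A},\qquad |V(x)|\le C\langle x\rangle^{-\beta_V},\qquad \beta_A>\tfrac54,\quad\beta_V>2 .
$$
*Then* (KG) *and* (S) *hold for every $\sigma>3/2$.*

**Theorem 2.** *In each of the following cases zero is regular, and both* (KG) *and* (S) *fail.*

(a) *$A=0$, $V=0$, and $\sigma\le3/2$.*

(b) *$A=0$, $V=-\frac3{16}|x|^{-2}\mathbf 1_{|x|>1}$, and $\sigma$ is arbitrary.*

(c) *$V=0$, $\sigma$ is arbitrary, and $A$ is a suitable smooth field with $|\partial^\alpha A|\le C_\alpha\langle x\rangle^{-\beta}$ for all $\alpha$. Here $\beta<5/4$ may be prescribed.*

Theorem 1 removes all the smoothness assumptions of [13] and lowers the thresholds for $(\beta_A,\beta_V,\sigma)$ from $(3,3,\frac52)$ to $(\frac54,2,\frac32)$. No smallness or sign condition is imposed. By Theorem 2, only the borderline value $\beta_A=5/4$ remains undecided.

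**Idea of the proof.** At time $t$ we cut off the potentials at a radius slightly smaller than the distance travelled. The truncated problem is handled by integration by parts. The truncation error is estimated in $L^1$ of the frequency.

A wave that leaves the origin and returns must change direction, and each change gains half a power of the radius after averaging in frequency. A scalar potential can reverse a wave in one step. A magnetic potential needs two, because its symbol $A\cdot(\xi+\xi')$ vanishes at $\xi'=-\xi$. This suggests contributions $t^{1/2-\beta_V}$ and $t^{2(1/2-\beta_A)}$, and explains the thresholds $2$ and $5/4$.

Several ingredients have precedents: factoring out $e^{ik|x|}$ [7], Wiener-type inversion [3], gains from averaging in a spectral parameter [9], and counterexamples built from a resonant Born term [8].

### Results used without proof

**(T1)** Trace lemma [2]. If $u$ is supported in $|x|\le R$, then $\int_{|\xi|=k}|\hat u|^2dS\le CR\|u\|^2$ for all $k>0$. Hence $k\|\hat u(k\,\cdot)\|_{L^2(S^2)}\le C_s\|u\|_s$ for any $u\in L^2_s$, $s>1/2$.

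**(T2)** Stein–Weiss inequality [18]. The kernel $|x|^{-a}|x-y|^{a+b-3}|y|^{-b}$ is bounded on $L^2(\mathbb R^3)$ if $a,b<3/2$ and $a+b>0$. Also, the Riesz transforms are bounded on $L^2_a$ for $|a|<3/2$.

**(T3)** Resolvent bound. If $|A|+|V|\le C\langle x\rangle^{-\beta}$ with $\beta>1$, then for $s>1/2$ and $k_0>0$,
$$
\|\partial^\alpha(H-k^2-i\eta)^{-1}\partial^{\alpha'}\|_{L^2_s\to L^2_{-s}}\le Ck^{|\alpha|+|\alpha'|-1},\qquad k\ge k_0,\quad 0<\eta\le1,\quad|\alpha|,|\alpha'|\le1 .
$$
See [16, Theorem 3.1]. For large $k$ this is due to Vodev [19], and on compact intervals it also follows from [10, 12]. No sign condition is needed. The cases with derivatives follow from the case without by the resolvent identity. For $H=-\Delta$, the limit $\eta\downarrow0$ exists in the norm of $\mathcal L(H^{-1}_s,H^1_{-s})$ [1].

## 2. Setup

In Sections 2–6 we assume the hypotheses of Theorem 1. Fix $0<\varepsilon\le1/10$ with $\beta_A\ge\frac54+4\varepsilon$, $\beta_V\ge2+4\varepsilon$ and $\sigma\ge\frac32+\varepsilon$. We may assume $\sigma=\frac32+\varepsilon$. Put $s=\frac12+\varepsilon$.

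We write $(u,v)=\int u\cdot v$ for the bilinear pairing and $\langle u,v\rangle=(u,\bar v)$. The letter $r$ denotes the function $|x|$. For a vector, $\hat x=x/|x|$. In integral kernels, $z=x-y$. The outgoing free resolvent $\mathcal R_0(k)$ has kernel $g_k(z)=e^{ik|z|}/(4\pi|z|)$.

**Frequency windows.** For $\kappa>0$ put
$$
\ell=\max(1,\kappa^{-1}),\qquad I=\Big[\kappa-\frac1{2\ell},\kappa+\frac1{2\ell}\Big].
$$
Norms in $L^p(I)$ and $H^s(I)$ are taken in the variable $\ell(k-\kappa)$, so that $I$ has measure one. All implicit constants are independent of $\kappa$, of $k\in I$, and of the radii introduced below.

**First-order form.** Let
$$
\lambda=k\max\Big(1,\frac{\ell}{\langle x\rangle}\Big)\asymp\kappa\ell\,\frac{\langle x/\ell\rangle}{\langle x\rangle}.
$$
Thus $\lambda=k$ if $\kappa\ge1$ or $|x|\ge\ell$. For $\mathbf h=(h_0,h')$ with values in $\mathbb C\oplus\mathbb C^3$, define
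$$
Ju=(u,\lambda^{-1}\nabla u),\qquad S\mathbf h=\lambda h_0-\operatorname{div}h',\qquad M=\begin{pmatrix}Q/\lambda&iA^T\\-iA&0\end{pmatrix}.
$$
Then $W=SMJ$ and $(S\mathbf h,v)=(\lambda\mathbf h,Jv)$. Put
$$
G=J\mathcal R_0(k)S,\qquad \tilde G=e^{-ikr}Ge^{ikr}.
$$
Since $\mathcal R_0$ is symmetric for the bilinear pairing,
$$
(G\mathbf p,\mathbf q)=(\mathbf p,G\mathbf q)\quad\text{if $\mathbf p,\mathbf q$ are supported in }|x|\ge\ell.\tag{1}
$$

Let $X=L^2_{-s}$, and let $Y$ be the space with norm $\|\langle x/\ell\rangle^{1/4}\mathbf h\|_s$. The hypotheses give $|(\ell^{-1}\partial_k)^nM|\lesssim\langle x\rangle^{-1-4\varepsilon}\langle x/\ell\rangle^{-1/4}$. Hence, for $\rho\ge0$,
$$
\|\mathbf 1_{r>\rho}(\ell^{-1}\partial_k)^nM\|_{X\to Y}\lesssim\langle\rho\rangle^{-2\varepsilon}.\tag{2}
$$

**Outgoing and incoming components.** For $\theta\in S^2$ let $\mathbf e(\theta)=(1,i\theta)\in\mathbb C^4$. Let $P_\pm(x)$ be the orthogonal projections onto the mutually orthogonal vectors $\mathbf e(\pm\hat x)$, and put $P_0=1-P_+-P_-$. Then $P_\pm^T=P_\mp$ and $P_0^T=P_0$.

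We have $\mathbf e(\theta')^*M\mathbf e(\theta)=Q/\lambda-A\cdot(\theta+\theta')$. Therefore
$$
P_-MP_+=\lambda^{-1}Q\,P_-EP_+,\qquad E=\operatorname{diag}(1,0,0,0).\tag{3}
$$
This identity expresses the absence of magnetic backscattering.

## 3. Oscillatory kernels averaged in frequency

Put $\mathcal E_0u=\hat u$ and $\mathcal E_1u(\xi)=\int e^{-iy\cdot\xi}(\hat\xi-\hat y)u(y)\,dy$.

**Lemma 3.** $\displaystyle\int_{\mathbb R^3}\big|\mathcal E_1(e^{i|\xi|r}\phi)(\xi)\big|^2d\xi\lesssim\|\phi\|^2$.

*Proof.* It suffices to take $\phi\in C_c^\infty$. For $\xi=\nu\theta$ with $\nu>0$ and $|\theta|=1$, integration by parts gives
$$
\nu\,\mathcal E_1(e^{i\nu r}\phi)(\nu\theta)=-i\int e^{i\nu(|y|-\theta\cdot y)}\nabla\phi(y)\,dy .
$$
Integrating the squared modulus of the right side over $S^2\times[-n,n]$ yields
$$
\iint\nabla\phi(y)\cdot\overline{\nabla\phi(y')}\int_{-n}^ne^{i\nu(|y|-|y'|)}\frac{4\pi\sin(\nu|y-y'|)}{\nu|y-y'|}\,d\nu\,dy\,dy'.
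$$
The inner Dirichlet integral is $O(|y-y'|^{-1})$ uniformly in $n$. It tends to $4\pi^2/|y-y'|$ whenever $\big||y|-|y'|\big|<|y-y'|$, hence almost everywhere. The limit of the whole expression is $16\pi^3\langle(-\Delta)^{-1}\nabla\phi,\nabla\phi\rangle=16\pi^3\|\phi\|^2$. ∎

Decompose space into the shells $\Omega_\ell=\{r\le\ell\}$ and $\Omega_R=\{R/2<r\le R\}$ for $R=2\ell,4\ell,\dots$ Fix a *block* $x\in\Omega_R$, $y\in\Omega_{R'}$.

An *amplitude* is a function $b(x,y)$ on the part of the block where $|z|\ge\ell$ that can be written as a smooth function of
$$
\Big(\hat x,\hat y,\hat z,\frac{|x|}R,\frac{|y|}{R'},\frac{|z|}{R+R'}\Big)\in(S^2)^3\times[0,1]^3 .
$$
In the ring of amplitudes, let $\mathcal I_y$ be the ideal generated by the components of $\hat z-\hat y$. Let $\mathcal I_x$ be the ideal generated by those of $\hat z+\hat x$. Membership is understood entrywise, with coefficients that are uniformly bounded in $C^\infty$. If an amplitude is bounded below by a positive constant, its reciprocal is an amplitude.

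**Lemma 4.** *Let $\tau=|y|+|z|-|x|$.*

(a) *If $R'>R$, then $1\in\mathcal I_y$. If $R>R'$, then $1\in\mathcal I_x$. In all cases $\mathcal I_x\cap\mathcal I_y=\mathcal I_x\mathcal I_y$.*

(b) *$\tau\in R'\,\mathcal I_y$.*

(c) *If $R\ge2\ell$, then $\hat z-\hat x\in\min(1,R'/R)\,\mathcal I_y$. If $R'\ge2\ell$, then $\hat z+\hat y\in\mathcal I_x$.*

*Proof.* Let $\alpha=1-\hat z\cdot\hat y\in\mathcal I_y$ and $\alpha'=1+\hat z\cdot\hat x\in\mathcal I_x$. If $|y|>|x|$ then $\alpha\ge1$, and if $|x|>|y|$ then $\alpha'\ge1$. Moreover $z\cdot(\hat x-\hat y)=(|x|+|y|)(1-\hat x\cdot\hat y)\ge0$, so $\alpha+\alpha'\ge2$. Writing $b=(\alpha b+\alpha'b)/(\alpha+\alpha')$ completes (a).

Next we have the identities
$$
\tau=\frac{2|y||z|}{|x|+|y|+|z|}\,\alpha,\qquad \hat z-\hat x=\frac{|y|(\hat z-\hat y)-\tau\hat z}{|x|},
$$
and $|x|+|y|+|z|\ge(R+R')/4$. These give (b) and, together with (a), the first part of (c). The second part follows by exchanging $x$ and $y$. ∎

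Let $2\ell\le L\le2(R+R')$, and let $\chi$ be smooth with support in $[\frac12,2]$. Let $K_b:L^2(\Omega_{R'})\to L^2(\Omega_R)$ have the kernel
$$
k\,e^{ik|z|}|z|^{-1}\chi(|z|/L)\,b(x,y).
$$
For any operator family $K(k)$, and for $\phi,\psi$ independent of $k$, put
$$
[K](\phi,\psi)=\big\|(Ke^{ikr}\phi,e^{ikr}\psi)\big\|_{L^1(I)} .
$$

**Lemma 5.**

(a) *For every amplitude, $\|K_b\|\lesssim\min\big(L,(RR')^{1/2}\big)$.*

(b) *If $b\in\mathcal I_y$, then $\|K_be^{ikr}\phi\|_{L^2(I;L^2)}\lesssim(R\ell)^{1/2}\|\phi\|$.*

(c) *If $b\in\mathcal I_x$, then $[K_b](\phi,\psi)\lesssim(R'\ell)^{1/2}\|\phi\|\|\psi\|$.*

(d) *If $b\in\mathcal I_x\mathcal I_y$, then $[K_b](\phi,\psi)\lesssim\ell\,\|\phi\|\|\psi\|$.*

*Proof.* Extend the smooth coefficients to a torus and expand them in rapidly convergent Fourier series. Unimodular factors depending only on $x$ or only on $y$ can be absorbed into $\psi$ and $\phi$. Factors depending on $|z|$ can be absorbed into $\chi$. It therefore suffices to treat
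$$
b=c(\hat z)(\hat z-\hat y)_i^{\,p}(\hat z+\hat x)_j^{\,q},\qquad p,q\in\{0,1\},
$$
with bounds that involve finitely many derivatives of $c$ and $\chi$.

We claim that the Fourier transform of $ke^{ik|z|}|z|^{-1}\chi(|z|/L)c(\hat z)$ is
$$
c(\hat\xi)\,\mu(|\xi|-k)+O(k^{-1}),\qquad\mu(\eta)=2\pi i\int\chi(r/L)e^{-i\eta r}dr=O\big(L\langle L\eta\rangle^{-2}\big).\tag{4}
$$
For $|\xi|\le k/2$, two radial integrations by parts bound the transform by $C/k$, and also $\mu(|\xi|-k)=O(1/k)$. For $|\xi|\ge k/2$, stationary phase gives
$$
\int_{S^2}e^{-ir\xi\cdot\theta}c(\theta)\,d\theta=\frac{2\pi i}{r|\xi|}\Big(e^{-ir|\xi|}c(\hat\xi)-e^{ir|\xi|}c(-\hat\xi)\Big)+O\big((r|\xi|)^{-2}\big).
$$
So the transform equals
$$
\frac k{|\xi|}\Big(c(\hat\xi)\mu(|\xi|-k)-c(-\hat\xi)\mu(-|\xi|-k)\Big)+O(k^{-1}).
$$
Since $|\mu(\eta)|\lesssim|\eta|^{-1}$, (4) follows.

Now multiply out the factors of $b$, apply (4) to each resulting convolution, and recombine. Since $k^{-1}\lesssim\ell$, Plancherel's theorem and Cauchy–Schwarz give
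$$
|(K_bu,v)|\lesssim\mathcal N_p(u)\,\mathcal N_q(v)+\ell\|u\|\|v\|,\qquad\mathcal N_p(u)^2=\int\frac{L\,|\mathcal E_pu(\xi)|^2}{\langle L(|\xi|-k)\rangle^2}\,d\xi .
$$
By Plancherel and (T1),
$$
\mathcal N_0(u)^2\lesssim\min(L,R')\|u\|^2,\qquad\mathcal N_0(v)^2\lesssim\min(L,R)\|v\|^2 .
$$
Substituting $k=|\xi|+\eta$ and applying Lemma 3 to $e^{i\eta r}\phi$ gives
$$
\int_{\mathbb R}\mathcal N_1(e^{ikr}\phi)^2\,dk\lesssim\|\phi\|^2\int L\langle L\eta\rangle^{-2}d\eta\lesssim\|\phi\|^2 .
$$
Thus $\|\mathcal N_1(e^{ikr}\phi)\|_{L^2(I)}\lesssim\ell^{1/2}\|\phi\|$. All four assertions follow, since $\ell\le\min(L,R,R')$. ∎

We also need an elementary variant. If $|b(k,x)|+|\ell^{-1}\partial_kb(k,x)|\le1$, then
$$
\Big\|\int e^{2ik|x|}|x|^{-1}b(k,x)\psi(x)\,dx\Big\|_{L^2(I)}\lesssim\ell^{1/2}\|\psi\|.\tag{5}
$$
For $b$ independent of $k$ this is Plancherel's theorem in $|x|$. In general, write $b(k)=b(\kappa)+\int_\kappa^k\partial_kb$ and use Minkowski's inequality.

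## 4. The free resolvent

Let $\rho=N\ell$, where $N\ge4$ is a power of two. Write $\mathbf 1_\le$ and $\mathbf 1_>$ for the indicators of $r\le\rho$ and $r>\rho$. Define
$$
\begin{aligned}
\Gamma_1&=\mathbf 1_>(1-P_+)G\,\mathbf 1_\le,&\qquad\Gamma_2&=\mathbf 1_>(1-P_+)GP_+\mathbf 1_>,\\
\Gamma_3&=\mathbf 1_>GP_0\mathbf 1_>,&\Gamma_4&=\mathbf 1_>k^{-1}QP_+G .
\end{aligned}
$$

**Proposition 6.**

(i) $\|G\|_{L^2_s\to X}\lesssim1$ *and* $\|\mathbf 1_\le\partial_k^nG\,\mathbf 1_\le\|_{L^2_s\to X}\lesssim_n\rho^n$.

(ii) $\|\tilde G\phi\|_{H^s(I;X)}\lesssim\|\phi\|_Y$.

(iii) $[\Gamma_j](\phi,\psi)\lesssim N^{-3/2-\varepsilon}\|\phi\|_Y\|\psi\|_Y$ *for $j=1,2,3$.*

(iv) $[\Gamma_4](\phi,\psi)\lesssim N^{-3/2-\varepsilon}\|\phi\|_Y\|\psi\|_X$.

*Proof.* Restrict the operators to a block, and put $a=R/\ell$ and $a'=R'/\ell$. The symbol $\lessapprox$ allows an extra factor $\log(a+a')$. We prove the block estimates
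$$
\|\partial_k^nG\|_{L^2_s\to X}\lessapprox(R+R')^n(aa')^{-\varepsilon},\tag{6}
$$
$$
\|\ell^{-1}\partial_k\tilde G\phi\|_{L^2(I;X)}\lessapprox a'^{1/2}(aa')^{-\varepsilon}\|\phi\|_s,\tag{7}
$$
$$
[\Gamma_j](\phi,\psi)\lessapprox c_j\,(aa')^{-3/4-\varepsilon}\|\phi\|_Y\|\psi\|_Y,\qquad c_1=a'/a,\quad c_2=c_3=1,\tag{8}
$$
$$
[\Gamma_4](\phi,\psi)\lessapprox a^{-3/2-3\varepsilon}a'^{-1/4}\|\phi\|_Y\|\psi\|_X.\tag{9}
$$

These suffice. Summing (6) gives (i). Interpolating between (6) and (7), and using $\|\phi\|_s\lesssim a'^{-1/4}\|\phi\|_Y$, bounds a block in (ii) by
$$
a'^{s/2-1/4}(aa')^{-\varepsilon}=a^{-\varepsilon}a'^{-\varepsilon/2}
$$
times the logarithm, which is summable. For (iii), sum (8) over $a'\le N<a$ when $j=1$, and over $a,a'>N$ when $j=2,3$. For (iv), sum (9) over $a>N$ and all $a'$.

**Case 1: $\kappa\ge1$, or $R,R'\ge2\ell$.** On such a block $\lambda=k$, $\langle x\rangle\asymp R$ and $\langle y\rangle\asymp R'$. In particular
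$$
\|\phi\|\lesssim\ell^{-1/2}a'^{-3/4-\varepsilon}\|\phi\|_Y,\quad\|\psi\|\lesssim\ell^{-1/2}a^{-3/4-\varepsilon}\|\psi\|_Y,\quad\|\kappa^{-1}Q\psi\|\lesssim\ell^{-1/2}a^{-3/2-3\varepsilon}\|\psi\|_X.\tag{10}
$$
Take a smooth $\chi_0$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$, and put $\chi(r)=\chi_0(r)-\chi_0(2r)$. Split $g_k$ using
$$
1=\chi_0(|z|/\ell)+\sum_{L=2\ell,4\ell,\dots}\chi(|z|/L).
$$
This gives $G=G_{\rm near}+\sum_LG_L$, with $O(\log(a+a'))$ nonzero terms on the block.

*The near part.* It vanishes unless $R\asymp R'$. Let $w=(\ell^{-1}\partial_k)^ng_k\cdot\chi_0(|z|/\ell)$. The radial Fourier formula gives $|\hat w|\lesssim\ell/|\xi|$. Also, $(-\Delta-k^2)w$ is a measure of mass $O(\kappa\ell)$. Together these give $|\hat w|\lesssim\kappa\ell/(\kappa^2+|\xi|^2)$. The matrix symbol contributed by $J$ and $S$ is $O((\kappa^2+|\xi|^2)/\kappa)$, so
$$
\|(\ell^{-1}\partial_k)^nG_{\rm near}\|_{L^2\to L^2}\lesssim\ell .
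$$
On the block it follows that $\|\ell^{-1}\partial_k\tilde G_{\rm near}\|\lesssim R+R'\asymp(RR')^{1/2}$. With (10), these bounds give (6)–(9) for the near part.

*The other parts.* Differentiating the kernel gives
$$
4\pi G_L=K_{b_0}+\text{lower-order terms},\qquad b_0=\mathbf e(\hat z)\mathbf e(\hat z)^*.
$$
The lower-order terms form a finite sum of operators $(kL)^{-1}K_b$ and $(kL)^{-2}K_b$, with $b$ polynomial in $\hat z$ and with other cutoffs $\chi$. Note that $kL\gtrsim1$.

A derivative $\partial_k$ either multiplies the amplitude by $i|z|$ or falls on a power of $k$. So Lemma 5(a) gives (6).

The oscillating factor in $\tilde G_L$ is $e^{ik\tau}$. By Lemma 4(b), applying $\ell^{-1}\partial_k$ to it produces an amplitude in $a'\mathcal I_y$. Lemma 5(b) gives the bound $a'(R\ell)^{1/2}=a'^{1/2}(RR')^{1/2}$. Derivatives of the powers of $k$ are covered by Lemma 5(a). This proves (7).

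For (8) and (9), note that
$$
(1-P_\pm(x))\mathbf e(\hat z)=(1-P_\pm(x))\big(0,i(\hat z\mp\hat x)\big),
$$
and likewise at $y$. On the blocks where the respective operators are nonzero, Lemma 4 gives the following.

- For $\Gamma_1$: $(1-P_+(x))b_0\in(R'/R)\,\mathcal I_x\mathcal I_y$, because $R>R'$.
- For $\Gamma_2$: $(1-P_+(x))b_0P_+(y)\in\mathcal I_x\mathcal I_y$, because $P_+=(1-P_-)P_+$.
- For $\Gamma_3$: $b_0P_0(y)\in\mathcal I_x\cap\mathcal I_y=\mathcal I_x\mathcal I_y$, because $P_0=(1-P_\pm)P_0$.
- For $\Gamma_4$: $P_+(x)b_0\in\mathcal I_x$.

Lemma 5(c),(d) and (10) now give (8) and (9) for the principal term.

By Lemma 5(a), the lower-order terms have norm $O(1/k)=O(\ell)$. This is enough except for $\Gamma_1$ with $R>4R'$. In that case $L\asymp R$ and $1\in\mathcal I_x$, so Lemma 5(c) gives the required bound $(\kappa R)^{-1}(R'\ell)^{1/2}\le\ell R'/R$.

In the remaining cases $\kappa=1/\ell<1$ and $\min(R,R')=\ell$.

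**Case 2: $\max(R,R')\le2\ell$.** No $\Gamma_j$ occurs, and (7) follows from (6). On this block $\lambda\asymp\langle x\rangle^{-1}$. If $g_k$ is replaced by $g_0$, then (6) reduces to the $L^2$ boundedness of the kernels
$$
\frac{\langle x\rangle^{-s}\langle y\rangle^{-1-s}}{|z|},\qquad\frac{\langle x\rangle^{-s}\langle y\rangle^{-s}}{|z|^2},\qquad\frac{\langle x\rangle^{1-s}\langle y\rangle^{-1-s}}{|z|^2},\qquad\langle x\rangle^{1-s}\nabla^2g_0(z)\langle y\rangle^{-s}.\tag{11}
$$
All four are bounded on $L^2(\mathbb R^3)$ by (T2). For the first use the exponents $(s,2-s)$, and for the second use $(\frac12,\frac12)$. For the third use $\langle x\rangle^{1-s}\lesssim1+|x|^{1-s}$ and the exponents $(0,1)$ and $(s-1,2-s)$. For the fourth use the Riesz transforms on $L^2_{1-s}$.

On the block,
$$
|(\ell^{-1}\partial_k)^n\nabla^j(g_k-g_0)|\lesssim\kappa|z|^{-j}\qquad(j\le2),\tag{12}
$$
and $\kappa\lesssim\min(|z|^{-1},\langle y\rangle^{-1})$. So the contribution of $g_k-g_0$ is dominated by the first three kernels in (11).

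**Case 3: $R'=\ell$ and $R\ge4\ell$.** Here $|z|\asymp R$, $\big||z|-|x|\big|\le\ell$, and $|\hat z-\hat x|+(k|z|)^{-1}\lesssim1/a$. Therefore
$$
G(x,y)=\frac{e^{ik|x|}}{|x|\langle y\rangle}\,b(k,x,y),\qquad b=O(1),\quad(1-P_+(x))b=O(1/a),
$$
and these bounds are stable under $\ell^{-1}\partial_k$.

We have $\|\langle y\rangle^{-1}\phi\|_{L^1}\lesssim\|\phi\|_s$ and $\||x|^{-1}\mathbf 1_{\Omega_R}\|_X\lesssim a^{-\varepsilon}$. So (6) and (7) follow by taking absolute values. Applying (5) for each fixed $y$ gives
$$
[\Gamma_1](\phi,\psi)\lesssim a^{-1}\ell^{1/2}\|\phi\|_s\|\psi\|,\qquad[\Gamma_4](\phi,\psi)\lesssim\ell^{1/2}\|\phi\|_s\|\kappa^{-1}Q\psi\| .
$$
The last two inequalities of (10) still hold, and they give (8) and (9). The operators $\Gamma_2,\Gamma_3$ do not occur.

**Case 4: $R=\ell$ and $R'\ge4\ell$.** No $\Gamma_j$ occurs. Now
$$
G(x,y)=\kappa\,e^{ik|y|}|y|^{-1}b(k,x,y),\qquad(\ell^{-1}\partial_k)^nb=O(1),
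$$
and $\kappa\|\mathbf 1_{\Omega_\ell}\|_X\lesssim1$. Cauchy–Schwarz in $y$ gives (6). The kernel of $\ell^{-1}\partial_k\tilde G$ is $a'\kappa e^{2ik|y|}|y|^{-1}\tilde b$, with $\tilde b$ of the same type as $b$. Applying (5) for each fixed $x$ gives the bound $a'\ell^{1/2}\|\phi\|=a'^{1/2}R'^{1/2}\|\phi\|$. This implies (7). ∎

## 5. The perturbed resolvent

For $\rho\le\infty$, let $H_\rho$, $W_\rho$ and $M_\rho=\mathbf 1_{r\le\rho}M$ correspond to the potentials $\mathbf 1_{r\le\rho}A$ and $\mathbf 1_{r\le\rho}V$.

The transposed matrix $M^T$ corresponds to $H^T$, which is $H$ with $A$ replaced by $-A$. By complex conjugation, $H^T$ also satisfies the hypotheses of Theorem 1. So everything below applies to $M^T$ as well.

**Lemma 7.** *There is $\rho_0$ such that $(1+M_\rho G)^{-1}$ exists and is uniformly bounded on $L^2_s$ and on $Y$, for all $\kappa>0$, $k\in I$ and $\rho_0\le\rho\le\infty$.*

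*Proof.* By (2) and a Neumann series, it suffices to treat $\rho=\infty$ on $L^2_s$. The bound on $Y$ then follows because $M_\rho G:L^2_s\to Y$ is uniformly bounded. Changing $\kappa$ with $k\in I$ fixed conjugates $MG$ by a diagonal multiplier that is uniformly bounded above and below. So we may take $\kappa=k$.

*Frequencies $k\ge k_0$.* Here $\lambda\asymp k$, with constants depending on $k_0>0$. For $\zeta=k^2+i\eta$, the resolvent identity gives
$$
\big(1+MJ(-\Delta-\zeta)^{-1}S\big)^{-1}=1-MJ(H-\zeta)^{-1}S .
$$
By (T3) the right side is uniformly bounded. Let $\eta\downarrow0$.

*Frequencies $k\to0$.* Define $M^0$ and $G^0$ using $k=0$ and $\lambda=\langle x\rangle^{-1}$. By (11), $G^0:L^2_s\to X$ is bounded. This bound and Proposition 6(i) also hold with any smaller positive $\varepsilon$. Hence
$$
\|MG-\mathbf 1_{r\le n}MG\,\mathbf 1_{r\le n}\|_{L^2_s\to L^2_s}\lesssim n^{-\varepsilon/2}
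$$
uniformly in $k$, and likewise for $M^0G^0$. With (12), this shows that $MG\to M^0G^0$ in norm. It remains to invert $1+M^0G^0$.

For $\mathbf h\in L^2_s$ put $u=(-\Delta)^{-1}(\langle x\rangle^{-1}h_0-\operatorname{div}h')$. Then
$$
M^0G^0\mathbf h=\big(\langle x\rangle(Qu+iA\cdot\nabla u),\,-iAu\big).
$$
By Rellich's theorem and the tail bound above, every matrix entry of this operator is compact, except the one taking $h'$ to the scalar component. That entry is strictly triangular. So $1+M^0G^0$ is Fredholm of index zero.

If $\mathbf h$ lies in its kernel, then $Hu=0$, $\nabla u\in L^2$, and $u\in L^2_{-s'}$ for every $s'>1/2$. Regularity of zero gives $u=0$, and so $\mathbf h=0$. ∎

From now on $\rho$ is either $\infty$ or $N\ell$, where $N\ge N_0$ is a power of two and $N_0\ge\rho_0$ is a large constant. For $f\in L^2_\sigma$ put
$$
\mathbf f=(f/\lambda,0),\qquad\mathbf h_\rho=(1+M_\rho G)^{-1}\mathbf f .
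$$
Then $\|\mathbf f\|_s\lesssim(\kappa\ell)^{-1}\|f\|_\sigma$, and the outgoing resolvent of $H_\rho$ is given by $\mathcal R_\rho(k)f=\mathcal R_0(k)S\mathbf h_\rho$.

The positive spectrum is absolutely continuous by (T3). By Stone's formula, the spectral density of $f$ in the variable $k=\sqrt{H_\rho}>0$ is
$$
d_\rho(k)=\frac{2k}\pi\operatorname{Im}\langle\mathcal R_\rho f,f\rangle=\frac{k^2}{(2\pi)^3}\big\|\widehat{S\mathbf h_\rho}(k\,\cdot)\big\|^2_{L^2(S^2)} .
$$
The second equality holds because $f=S\mathbf h_\rho+W_\rho\mathcal R_\rho f$ and $W_\rho$ is symmetric.

Since $0\le\lambda-k\lesssim\langle x\rangle^{-1}$ and $L^2_{1+s}\subset L^1$, (T1) gives
$$
\|\widehat{S\mathbf h}(k\,\cdot)\|_{L^2(S^2)}\lesssim\|\mathbf h\|_s .\tag{13}
$$
Consequently, on $I$,
$$
d_\infty\lesssim\ell^{-2}\|f\|_\sigma^2 .\tag{14}
$$
If $f$ is supported in $r\le\rho<\infty$, then so is $\mathbf h_\rho$. Differentiating the inverse and using Proposition 6(i) gives $\|\partial_k^n\mathbf h_\rho\|_s\lesssim\rho^n\|\mathbf f\|_s$. On functions with this support, each $k$-derivative of the map in (13) also costs at most $C\rho$. Thus
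$$
|\partial_k^nd_\rho|\lesssim_n\ell^{-2}\rho^n\|f\|_\sigma^2 .\tag{15}
$$

We now define spaces of outgoing families by the norms
$$
\|\mathbf h\|_{\mathcal Y}=\|e^{-ikr}\mathbf h\|_{H^s(I;Y)},\qquad\|\mathbf u\|_{\mathcal X}=\|e^{-ikr}\mathbf u\|_{H^s(I;X)} .
$$
Fix $s'\in(\frac12,s)$. A Hilbert-space-valued function $\phi\in H^{s'}(I)$ has a cosine expansion
$$
\phi(k)=\sum_jc_j(k)\phi_j,\qquad|c_j|\le1,\qquad\sum_j\|\phi_j\|\lesssim\|\phi\|_{H^{s'}(I)} .\tag{16}
$$
Hence Proposition 6(iii),(iv) extend to families:
$$
\begin{aligned}
\|(\Gamma_j\mathbf p,\mathbf q)\|_{L^1(I)}&\lesssim N^{-3/2-\varepsilon}\|\mathbf p\|_{\mathcal Y}\|\mathbf q\|_{\mathcal Y}\qquad(j=1,2,3),\\
\|(\Gamma_4\mathbf p,\mathbf u)\|_{L^1(I)}&\lesssim N^{-3/2-\varepsilon}\|\mathbf p\|_{\mathcal Y}\|\mathbf u\|_{\mathcal X}.
\end{aligned}\tag{17}
$$

**Lemma 8.** *We have $\|G\|_{\mathcal Y\to\mathcal X}\lesssim1$ and $\|\mathbf 1_>M\|_{\mathcal X\to\mathcal Y}\lesssim\rho^{-2\varepsilon}$. If $f$ is supported in $r\le\rho<\infty$, then*
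$$
\|\mathbf h_\rho\|_{\mathcal Y}\lesssim(\kappa\ell)^{-1}\|f\|_\sigma .
$$

*Proof.* The bound for $M$ follows from (2). For $G$, use the Gagliardo seminorm of $H^s(I)$ and the identity
$$
\tilde G(k)\phi(k)-\tilde G(k')\phi(k')=\tilde G(k)\big(\phi(k)-\phi(k')\big)+\big(\tilde G(k)-\tilde G(k')\big)\phi(k').
$$
The first term is controlled by Proposition 6(i). In the second, expand $\phi(k')$ by (16). By Proposition 6(ii), its contribution is at most $\sum_j\|\tilde G\phi_j\|_{H^s(I;X)}\lesssim\|\phi\|_{H^{s'}(I;Y)}$.

Now put $K=M_\rho\tilde G$, $\phi=e^{-ikr}\mathbf h_\rho$ and $\psi=e^{-ikr}\mathbf f$. The function $\phi$ is smooth in $k$ because $\rho<\infty$. It satisfies
$$
(1+K(k))\big(\phi(k)-\phi(k')\big)=\psi(k)-\psi(k')-\big(K(k)-K(k')\big)\phi(k').
$$
Lemma 7 and the preceding argument give, for $Y$-valued norms,
$$
\|\phi\|_{L^2}\lesssim\|\psi\|_{L^2},\qquad\|\phi\|_{H^s}\lesssim\|\psi\|_{H^s}+\|\phi\|_{H^{s'}} .
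$$
Since $\|\phi\|_{H^{s'}}\le\delta\|\phi\|_{H^s}+C_\delta\|\phi\|_{L^2}$ for every $\delta>0$, we conclude that $\|\phi\|_{H^s}\lesssim\|\psi\|_{H^s}$.

Finally, for fixed $x$,
$$
\|e^{-ik|x|}/\lambda\|_{H^s(I)}\lesssim(\kappa\ell)^{-1}\langle x\rangle\langle x/\ell\rangle^{s-1}.
$$
As $s+\frac14\le1$ and $1+s=\sigma$, this gives $\|\psi\|_{H^s(I;Y)}\lesssim(\kappa\ell)^{-1}\|f\|_\sigma$. ∎

The next estimate is the main step.

**Proposition 9.** *If $f$ is supported in $r\le\rho=N\ell$, then*
$$
\|d_\infty-d_\rho\|_{L^1(I)}\lesssim\ell^{-2}N^{-3/2-\varepsilon}\|f\|_\sigma^2 .
$$

*Proof.* By (2) and Lemma 7, $d_{\rho'}\to d_\infty$ uniformly on $I$ as $\rho'\to\infty$. So it suffices to bound $d_{\rho'}-d_\rho$ uniformly for $\rho<\rho'<\infty$. Put
$$
M^\sharp=M_{\rho'}-M_\rho,\qquad\mathbf p_0=\mathbf 1_\le\mathbf h_{\rho'},\qquad\mathbf q_0=(1+M_\rho^TG)^{-1}\bar{\mathbf f}.
$$
Both $\mathbf p_0$ and $\mathbf q_0$ are supported in $r\le\rho$. By Lemma 8, their $\mathcal Y$ norms are $O((\kappa\ell)^{-1}\|f\|_\sigma)$. Define
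$$
\mathbf p_{j+1}=P_+M^\sharp P_+G\mathbf p_j,\qquad\mathbf q_{i+1}=(M^\sharp)^TG\mathbf q_i .
$$
These are supported in $r>\rho$. If $N_0$ is large, the two operators used here, as well as $M^\sharp G$ and $M^\sharp P_+G$, have norm at most $\frac12$ on $\mathcal Y$.

Since $\lambda=k$ on the support of $M^\sharp$, the resolvent identity gives
$$
\langle(\mathcal R_{\rho'}-\mathcal R_\rho)f,f\rangle=-k\,(M^\sharp G\mathbf h_{\rho'},G\mathbf q_0).
$$
Also $\mathbf h_{\rho'}=\mathbf p_0-M^\sharp G\mathbf h_{\rho'}$. Expanding in a Neumann series and using (1), we obtain
$$
\langle(\mathcal R_{\rho'}-\mathcal R_\rho)f,f\rangle=-k\sum_{n\ge0}(-1)^nD_{0,n},\qquad D_{j,i}=(M^\sharp G\mathbf p_j,G\mathbf q_i).\tag{18}
$$

In $D_{j,i}$ insert the decomposition
$$
M^\sharp=M^\sharp(1-P_+)+P_0M^\sharp P_++P_-M^\sharp P_++P_+M^\sharp P_+ ,
$$
and put $\mathbf c=M^\sharp P_+G\mathbf p_j$. The four resulting terms are as follows.

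1. The first is $(\Gamma_1\mathbf p_0,\mathbf q_{i+1})$ if $j=0$. If $j\ge1$ it is $(\Gamma_2\mathbf p_j,\mathbf q_{i+1})$, because $\mathbf p_j=P_+\mathbf p_j$.
2. The second is $(P_0\mathbf c,G\mathbf q_i)$. It equals $(P_0\mathbf c,\Gamma_1\mathbf q_0)$ if $i=0$. If $i\ge1$ it equals $(\Gamma_3\mathbf c,\mathbf q_i)$, by (1).
3. By (3), the third is $(\Gamma_4\mathbf p_j,\mathbf 1_{r\le\rho'}EP_+G\mathbf q_i)$.
4. The fourth is $(\mathbf p_{j+1},G\mathbf q_i)$. If $i=0$ it equals $(\mathbf p_{j+1},\Gamma_1\mathbf q_0)$, because $P_+^TP_+=0$. If $i\ge1$ it equals $D_{j+1,i-1}$, by (1).

By (17), each term containing one of $\Gamma_1,\dots,\Gamma_4$ has $L^1(I)$ norm at most
$$
C\,2^{-i-j}N^{-3/2-\varepsilon}\|\mathbf p_0\|_{\mathcal Y}\|\mathbf q_0\|_{\mathcal Y}.
$$
Starting from $D_{0,n}$, the recursion ends after $n+1$ steps. Therefore
$$
\|D_{0,n}\|_{L^1(I)}\lesssim(n+1)2^{-n}N^{-3/2-\varepsilon}(\kappa\ell)^{-2}\|f\|_\sigma^2 .
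$$
Summing in (18) and multiplying by $2k/\pi$ proves the claim. ∎

## 6. Proof of Theorem 1

Let $\omega(k)$ be either $(k^2+m^2)^{1/2}$ or $k^2$. In both cases $|\partial_k^n(1/\omega')|\lesssim\ell^{n+1}$ on $I$. Functions of $\sqrt H$ are understood to act on the range of $P_c$.

**Step 1: a single window.** Let $\chi$ be supported in $I$ with $|\partial_k^n\chi|\lesssim_n\ell^n$. Put $Z=e^{-it\omega(\sqrt H)}\chi(\sqrt H)$ and $T=|t|/\ell^2$. We claim that
$$
\|Z\|_{L^2_\sigma\to L^2_{-\sigma}}\lesssim\ell^{-3}\langle T\rangle^{-3/2-\varepsilon/2}.\tag{19}
$$
By polarization it suffices to bound $\langle Zf,f\rangle$ for $\|f\|_\sigma=1$. The interval $I$ has length $1/\ell$, so (14) gives
$$
|\langle Zf,f\rangle|\lesssim\ell^{-3},\qquad\|Zf\|+\|Z^*f\|\lesssim\ell^{-3/2}.
$$
This proves (19) for bounded $T$.

For large $T$, choose $N\asymp T^{1-\varepsilon/4}$, and put $\rho=N\ell$ and $f_1=\mathbf 1_\le f$. Since $\|f-f_1\|\le\rho^{-\sigma}$,
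$$
|\langle Zf,f\rangle-\langle Zf_1,f_1\rangle|\lesssim\ell^{-3/2}\rho^{-\sigma}\le\ell^{-3}N^{-3/2-\varepsilon}.
$$
By Proposition 9, applied to $f_1$,
$$
\langle Zf_1,f_1\rangle=\int e^{-it\omega(k)}\chi(k)\,d_\rho(k)\,dk+O(\ell^{-3}N^{-3/2-\varepsilon}).
$$
By (15), $n$ integrations by parts bound the integral by $C_n\ell^{-3}(\ell\rho/|t|)^n=C_n\ell^{-3}(N/T)^n$. Take $n$ large. Since $(\frac32+\varepsilon)(1-\frac\varepsilon4)\ge\frac32+\frac\varepsilon2$, (19) follows.

**Step 2: weighted bounds for the energy operator.** Let $\Lambda=(H+c)^{1/2}$, with $c$ large. We claim that
$$
\Lambda:H^1_{\pm\sigma}\to L^2_{\pm\sigma}\ \text{is an isomorphism},\qquad\|e^{it\Lambda}f\|_\sigma\lesssim\langle t\rangle^\sigma\|f\|_\sigma .\tag{20}
$$

Let $w=(\langle x\rangle/\langle\delta x\rangle)^{\pm\sigma}$ with $0<\delta\le1$. The operator $wHw^{-1}-H$ is bounded from $H^1$ to $L^2$, uniformly in $\delta$. Also $\|(H+c+\nu^2)^{-1}\|_{L^2\to H^1}\lesssim(c+\nu^2)^{-1/2}$. For large $c$, a Neumann series therefore gives
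$$
\|w(H+c+\nu^2)^{-1}w^{-1}-(H+c+\nu^2)^{-1}\|_{L^2\to H^1}\lesssim(c+\nu^2)^{-1}.
$$
Insert this in $\Lambda^{-1}=\frac2\pi\int_0^\infty(H+c+\nu^2)^{-1}d\nu$ and let $\delta\to0$. We find that $\Lambda^{-1}:L^2_{\pm\sigma}\to H^1_{\pm\sigma}$ is bounded. By duality, so is $\Lambda^{-1}:H^{-1}_{\pm\sigma}\to L^2_{\pm\sigma}$. The identity $\Lambda=\Lambda^{-1}(H+c)$ then proves the first claim.

For the second claim, let $u=e^{it\Lambda}(i\Lambda)^{-1}f$. Its energy density
$$
\mathfrak e=|\dot u|^2+|(i\nabla+A)u|^2+(V+c)|u|^2
$$
satisfies $\big|\frac d{dt}\int w\mathfrak e\big|\le\int|\nabla w|\mathfrak e$ for bounded Lipschitz $w$. Take $w=\min\big(n,(\langle t_0\rangle+|x|)^{2\sigma}\big)$, apply Gronwall's inequality up to time $t_0$, and let $n\to\infty$. Since $\dot u=e^{it\Lambda}f$, this proves (20).

**Step 3: summation over windows.** Let $\Phi$ be smooth on $[0,\infty)$ and bounded together with all its derivatives. Take a smooth partition of unity on $(0,\infty)$ adapted to the windows with centres $\kappa=2^{-j}$, $j\ge1$, and $\kappa=j/2$, $j\ge2$. This splits
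$$
e^{-it\omega(\sqrt H)}\Phi(\sqrt H)P_c=\sum_\kappa Z_\kappa ,
$$
where each $Z_\kappa$ satisfies (19). The windows with $\kappa<1$ contribute at most
$$
C\sum_{\ell=2,4,8,\dots}\ell^{-3}\langle t/\ell^2\rangle^{-3/2-\varepsilon/2}\lesssim\langle t\rangle^{-3/2}.
$$

For $\kappa\ge1$, choose a real $\vartheta\in C_c^\infty$ equal to $1$ on $[-1-\sqrt c,1+\sqrt c]$, and put
$$
f_\kappa=\vartheta(\Lambda-\kappa)f=\frac1{2\pi}\int\hat\vartheta(t')\,e^{-i\kappa t'}e^{it'\Lambda}f\,dt'.
$$
Then $\langle Z_\kappa f,f\rangle=\langle Z_\kappa f_\kappa,f_\kappa\rangle$. Split the integral into intervals of length $4\pi$, on which the functions $e^{-i\kappa t'}$ are orthogonal. Bessel's inequality in $L^2_\sigma$, (20), and the rapid decay of $\hat\vartheta$ give $\sum_{\kappa\ge1}\|f_\kappa\|_\sigma^2\lesssim\|f\|_\sigma^2$. Using (19) with $\ell=1$, we conclude that
$$
\|e^{-it\omega(\sqrt H)}\Phi(\sqrt H)P_c\|_{L^2_\sigma\to L^2_{-\sigma}}\lesssim\langle t\rangle^{-3/2}.\tag{21}
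$$

With $\omega=k^2$ and $\Phi=1$, this is (S). For (KG), the entries of
$$
\operatorname{diag}(\Lambda,1)\,U(t)P_c\,\operatorname{diag}(\Lambda^{-1},1)
$$
are linear combinations of the operators in (21) at times $\pm t$, with $\Phi=1$ or $\Phi=\big((k^2+c)/(k^2+m^2)\big)^{\pm1/2}$. So (KG) follows from (20). ∎

## 7. Proof of Theorem 2

**Regularity of zero.** Let $u$ be a solution as in the definition, and test $Hu=0$ against cutoffs of $u$. In (a) and (b), Hardy's inequality gives $u=0$. In (c) we may assume $1<\beta<5/4$. Then $(i\nabla+A)u=0$, so $|u|$ is constant, and hence zero. In all three cases $H\ge0$, so $P_c=1$.

**Two consequences of decay.** Suppose that (KG) or (S) holds, and let $\omega$ be the corresponding function from Section 6. Then $\langle\cos(tB)f,f\rangle$, respectively $\langle e^{-itH}f,f\rangle$, is $O(\langle t\rangle^{-3/2}\|f\|_\sigma^2)$.

Its Fourier transform in $t$ is therefore Hölder continuous of order $\frac12$. It vanishes just below the threshold. Hence
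$$
\langle\mathbf 1_{(0,\eta]}(H)f,f\rangle\lesssim\eta^{3/2}\|f\|_\sigma^2,\qquad0<\eta\le1.\tag{22}
$$
Convolution in $t$ with a Schwartz function also gives, for $\chi\in C_c^\infty(0,\infty)$ and $f\in C_c^\infty$,
$$
\Theta_A(t):=\langle e^{-it\omega(\sqrt H)}\chi(\sqrt H)f,f\rangle=O(\langle t\rangle^{-3/2}).\tag{23}
$$

**Proof of (a).** For $f\in C_c^\infty$, divide (22) by $\eta^{3/2}$ and let $\eta\to0$. This gives $|\int f|\lesssim\|f\|_\sigma$, which forces $\sigma>3/2$.

**Proof of (b).** Let $f\ge0$ be a nonzero radial bump function in the unit ball, and put $u=(H+\eta)^{-1}f$ with $0<\eta\le1$. Estimate (22) would give $\|u\|^2\lesssim\eta^{-1/2}$.

Since $V\le0$, we have $u\ge(1-\Delta)^{-1}f$, so $u(1)\ge c>0$. For $r\ge1$, the radial equation is solved by the Macdonald function:
$$
u(r)=u(1)\,r^{-1/2}\frac{K_{1/4}(\sqrt\eta\,r)}{K_{1/4}(\sqrt\eta)} .
$$
Thus $u\gtrsim r^{-3/4}$ for $1\le r\le\eta^{-1/2}$. Hence $\|u\|^2\gtrsim\eta^{-3/4}$ for small $\eta$, a contradiction.

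**Proof of (c).** We construct $A$ violating (23). Use the notation of Section 2 with $\kappa=\frac32$, so that $I=[1,2]$ and $\lambda=k$. Take $s>\frac12$ close enough to $\frac12$ that $2s<\beta$.

Fix $\chi\in C_c^\infty(1,2)$ with $\chi(\kappa)=1$. Fix a nonzero even bump function $f\ge0$ supported in $|x|\le\frac14$. Then $\hat f(\xi)>0$ for $|\xi|\le4$.

Put $\|A\|_*=\sup\langle x\rangle^{2s}|A|$, and consider only fields with $\|A\|_*\le\delta_0$. If $\delta_0$ is small, then $\|MG\|_{L^2_s\to L^2_s}\le C\delta_0\le\frac12$. The outgoing resolvent $\mathcal R_A(k)$ is then given on $I$ by a Neumann series, and
$$
\Theta_A(t)=\int e^{-it\omega(k)}\chi(k)\,\frac{2k}\pi\operatorname{Im}(\mathcal R_A(k)f,f)\,dk\tag{24}
$$
is Lipschitz in $A$ for the norm $\|\cdot\|_*$, uniformly in $t$.

**Claim.** *Let $A^0\in C_c^\infty$ with $\|A^0\|_*\le\delta_0$. There is $c>0$ such that, for every large $R$, one can find $t\asymp R$ and a real smooth field $a$ supported in $R/2<|x|<2R$ with*
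$$
|\partial^\alpha a|\le C_\alpha R^{-\beta},\qquad|\Theta_{A^0+a}(t)|\ge cR^{1-2\beta}.
$$
*The constants $C_\alpha$ do not depend on $A^0$.*

The claim implies (c). Indeed, $1-2\beta>-\frac32$ and $\|a\|_*\lesssim R^{2s-\beta}\to0$. So we can successively add fields $a_1,a_2,\dots$ with disjoint supports, with times $t_j\to\infty$, such that
$$
|\Theta_{a_1+\dots+a_j}(t_j)|\ge(j+1)t_j^{-3/2}
$$
and such that adding $a_j$ changes $\Theta(t_i)$ by at most $2^{-j}t_i^{-3/2}$ for each $i<j$. Then $A=\sum a_j$ has the required bounds and satisfies $|\Theta_A(t_j)|\ge j\,t_j^{-3/2}$.

*Proof of the claim.* Constants may now depend on $A^0$. Let $\mathcal R=\mathcal R_{A^0}$, $u=\mathcal Rf$ and $v=\mathcal R^Tf$. Both $u$ and $v$ are free outgoing waves with compactly supported sources. So, together with their first derivatives,
$$
u=g_k(x)\,\mathfrak a(k,\hat x)+O(|x|^{-2}),\qquad v=g_k(x)\,\mathfrak b(k,\hat x)+O(|x|^{-2}),
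$$
with $\mathfrak a,\mathfrak b$ smooth. For $|x|,|y|\asymp R$, the kernel of
$$
\mathcal R-\mathcal R_0=-\mathcal R_0S(1+MG)^{-1}MJ\mathcal R_0
$$
is $O(R^{-2})$, and so are its derivatives of order at most one in each variable.

*Choice of a triangle.* By (13), $\mathfrak a(\kappa,\cdot)$ and $\mathfrak b(\kappa,\cdot)$ are within $C\delta_0$ of $\hat f(\kappa\,\cdot)$ in $L^2(S^2)$, with $C$ independent of $A^0$. So for small $\delta_0$ there is a direction at which neither vanishes. Choose non-parallel unit vectors $p_0,q_0$ so close to this direction that, at $k=\kappa$,
$$
\mathfrak a(p_0)\mathfrak b(q_0)+\mathfrak a(q_0)\mathfrak b(p_0)\ne0 .
$$
Put $\theta_0=(q_0-p_0)/|q_0-p_0|$. Choose a unit vector $\mathbf n$ that is orthogonal to neither $p_0+\theta_0$ nor $\theta_0-q_0$.

Let $p$ and $q$ range over the points of $\mathbb Z^3$ within distance $\delta_1R$ of $Rp_0$ and $Rq_0$ respectively, where $\delta_1$ is small. Set
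$$
a=R^{-\beta}\,\mathbf n\Big(\zeta_1\sum_p\epsilon_pf(x-p)+\zeta_2\sum_q\epsilon'_qf(x-q)\Big),
$$
with signs $\epsilon_p,\epsilon'_q=\pm1$ and parameters $\zeta\in[-1,1]^2$. The bumps have disjoint supports, which are also disjoint from the support of $A^0$.

*The second Born term.* Expand $\mathcal R_{A^0+a}$ about $\mathcal R$. The perturbation of $M$ has norm $O(R^{2s-\beta})$. So, up to an error $O(R^{-2})$, $(\mathcal R_{A^0+a}f,f)$ is a polynomial in $\zeta$ of degree bounded independently of $R$. Its $\zeta_1\zeta_2$ coefficient is
$$
R^{-2\beta}\sum_{p,q}\epsilon_p\epsilon'_qF_{pq},\qquad F_{pq}=(W^q\mathcal RW^pu,v)+(W^p\mathcal RW^qu,v),
$$
where $(W^pu,v)=i\int f(x-p)\,\mathbf n\cdot(v\nabla u-u\nabla v)\,dx$.

On the plane waves $e^{ik\theta\cdot(x-p)}$ and $e^{-ik\theta'\cdot(x-p)}$, this form takes the value
$$
w(\theta,\theta')=-k\,\mathbf n\cdot(\theta+\theta')\,\hat f\big(k(\theta-\theta')\big).
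$$
Note that $w(-\theta',-\theta)=-w(\theta,\theta')$. On each bump, the spherical waves above agree with plane waves up to $O(R^{-2})$. With $\theta=(q-p)/|q-p|$, we obtain
$$
F_{pq}=e^{ik(|p|+|q-p|+|q|)}\,\frac{w(\hat p,\theta)\,w(\theta,-\hat q)\,\big(\mathfrak a(\hat p)\mathfrak b(\hat q)+\mathfrak a(\hat q)\mathfrak b(\hat p)\big)}{(4\pi)^3|p|\,|q-p|\,|q|}+O(R^{-4}).
$$
The fraction is $R^{-3}$ times a smooth function of $(k,p/R,q/R)$ that does not vanish at $(\kappa,p_0,q_0)$.

Take $t=R(2+|q_0-p_0|)/\omega'(\kappa)$. Let $C_{pq}$ be the integral (24) with $F_{pq}$ in place of $(\mathcal R_Af,f)$. Since $\omega''>0$, the contribution of $F_{pq}$ has exactly one stationary point, which is nondegenerate and close to $\kappa$. The contribution of $\overline{F_{pq}}$ has none. For small $\delta_1$ and large $R$, stationary phase therefore gives
$$
|C_{pq}|\gtrsim R^{-7/2}\qquad\text{for all }p,q .
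$$

*Choice of signs and parameters.* There are $\asymp R^3$ values of $p$ and of $q$. By Khinchin's inequality, some choice of the signs $\epsilon_p$ gives
$$
\sum_q\Big|\sum_p\epsilon_pC_{pq}\Big|\gtrsim\sum_q\Big(\sum_p|C_{pq}|^2\Big)^{1/2}\gtrsim R^3R^{3/2}R^{-7/2}=R .
$$
Choose the $\epsilon'_q$ to align either the real or the imaginary parts of the inner sums. Then $\big|\sum\epsilon_p\epsilon_q'C_{pq}\big|\gtrsim R$.

So, up to $O(R^{-2})$, $\Theta_{A^0+a}(t)$ is a polynomial in $\zeta$ of bounded degree with a coefficient of size $\gtrsim R^{1-2\beta}$. All norms on such polynomials are equivalent. Hence $|\Theta_{A^0+a}(t)|\gtrsim R^{1-2\beta}$ for some $\zeta\in[-1,1]^2$. This proves the claim and Theorem 2. ∎
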